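\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\FS}{{\mathfrak{S}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title[A short proof of multiplicativity]{A short proof of multiplicativity for Hilbert schemes of Hitchin-type fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\to\BA^1$ be a Hitchin-type fibration and let $n\ge2$. Z.~Zhang proved that the perverse filtration of $S^{[n]}\to\BA^n$ is multiplicative exactly when the fibration is elliptic, and that it then has a multiplicative splitting. We give a short proof which needs neither a cup product formula nor ring generators. We embed $H^*(S^{[n]},\BQ)$, by restriction, in the cohomology of finitely many subvarieties, each a topological product with a torus. The splitting is then read off from the K\"unneth degree along the tori.
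\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A proper surjective morphism $h:X\to Y$ of smooth complex varieties, with equidimensional fibers, equips the rational cohomology of $X$ with the \emph{perverse filtration}
\[
P_kH^d(X)=\textup{Im}\left\{\BH^d\left(Y,{}^{\mathfrak p}\tau_{\le k+\dim Y}Rh_*\BQ_X\right)\to H^d(X)\right\}.
\]
One calls it \emph{multiplicative} when $P_k\cup P_{k'}\subset P_{k+k'}$ for all $k,k'$. A \emph{splitting} consists of decompositions $H^d(X)=\bigoplus_kG_kH^d(X)$ with $P_k=\bigoplus_{i\le k}G_i$. It is \emph{strongly multiplicative} when $G_k\cup G_{k'}\subset G_{k+k'}$ for all $k,k'$. It is a \emph{perverse decomposition} when it comes from an isomorphism
\[
Rh_*\BQ_X\cong\bigoplus_k\CP_k[-k-\dim Y]
\]
with each $\CP_k$ perverse. This paper gives a new proof of a theorem of Zhang about these notions for Hilbert schemes of points on fibered surfaces.

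\subsection{Background from the P=W conjecture}
The $P=W$ conjecture of de Cataldo, Hausel and Migliorini \cite{dCHM1} identifies the perverse filtration of a Hitchin map with a weight filtration. Weight filtrations respect cup products, so it predicts that this perverse filtration is multiplicative.

Some parabolic Hitchin maps are built from surfaces. By a \emph{fibered surface} we mean a proper surjection $f:S\to C$ from a connected smooth quasi-projective surface to a smooth curve. It is \emph{elliptic} if the connected components of its smooth fibers have genus one. Together with the Hilbert--Chow morphism $\rho$, it defines
\[
\pi_n:S^{[n]}\xrightarrow{\ \rho\ }S^{(n)}\longrightarrow C^{(n)}.
\]
The perverse filtration of $\pi_n$ was studied in \cite{dCHM2,Z1,SZ}. In particular, \cite{Z1} shows that it is multiplicative for projective $S$ with numerically trivial canonical class.

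\subsection{The theorem for Hitchin-type fibrations}
A fibered surface $f:S\to\BA^1$ is of \emph{Hitchin type} if restriction identifies $H^*(S)$ with $H^*(f^{-1}(0))$. We prove the following statement, which is the main theorem of \cite{Z2}.

\begin{thm}[Zhang {\cite[Theorems 1.2 and 4.17]{Z2}}]\label{main}
For a Hitchin-type fibration $f:S\to\BA^1$ and an integer $n\ge2$, the five conditions below are equivalent.
\begin{enumerate}
\item The perverse filtration of $\pi_n$ is multiplicative.
\item The perverse filtration of $\pi_n$ has a strongly multiplicative splitting.
\item $K_S$ lies in $P_1H^2(S)$.
\item $K_S$ lies in $G_1H^2(S)$ for every splitting $G_\bullet$ of $P_\bullet H^*(S)$.
\item $f$ is elliptic.
\end{enumerate}
When they hold, the splitting in \textup{(2)} can be taken to be a perverse decomposition.
\end{thm}

As in \cite{Z2}, we obtain (1)$\Rightarrow$(5) for all fibered surfaces (Theorem \ref{necessary}).

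\subsection{Restriction to fibers}
The difficult implication is (5)$\Rightarrow$(2). The proof in \cite{Z2} computes in turn the perverse degrees of the Nakajima operators \cite{N}, the Virasoro operators, the boundary operator and the tautological classes. It relies on Lehn's commutator formulas \cite{L} and on the theorem of Li, Qin and Wang that tautological classes generate the ring \cite{LQW}. The K\"ahler version in \cite{Z3} follows the same route.

We use none of these tools. Our one substantial input about Hilbert schemes is the additive decomposition of G\"ottsche and Soergel. It says nothing about cup products, and the earlier proofs also need it, to describe the filtration.

The idea is as follows. Assign to $G_kH^d$ the \emph{vertical degree} $2k-d$. Delete a suitable component from $f^{-1}(0)$, call the remaining curve $A$, and pick $n$ smooth fibers. Consider the subschemes supported on $A$ and on at most one point of each of these fibers. Restriction to this locus is injective on cohomology. Translation along the elliptic fibers splits off a torus factor from each piece of the locus, and the vertical degree becomes the K\"unneth degree along that torus. The K\"unneth degree is additive under cup product, hence so is the vertical degree, and hence so is $k$.

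Several ingredients come from earlier work. Proposition \ref{induced} is from \cite{dCHM2,Z1}. The adjunction argument for (3)$\Leftrightarrow$(5), and the idea of testing multiplicativity on the square of the boundary divisor, are from \cite{Z2}. All of these are proved here. Lemma \ref{descent} adapts the standard full faithfulness of smooth pullback with connected fibers \cite[4.2.5]{BBD}. Cycles in $(E\times\BC)^{[n]}$, for an elliptic curve $E$, are moved to distinct fibers in \cite[Section 9]{OP}. Restrictions are used in \cite{Zi} to compute the perverse filtration in top degree when $S$ is the product of a curve and a line.

The use of fiberwise group actions to control direct images goes back to Ng\^o \cite{Ngo}. Wang, Wang and Yu \cite{WWY} deduce from such actions that the perverse truncations of rationally smooth Ng\^o fibrations are multiplicative; this concerns the filtration and not a splitting. Maulik, Shen and Yin \cite{MSY} construct multiplicative splittings for a class of abelian fibrations with full support. That hypothesis fails for $\pi_n$, whose direct image has summands supported on the diagonals.

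\subsection{Outline}
Section 2 describes the perverse decompositions of $S$ and $S^{[n]}$. Section 3 proves a criterion for strong multiplicativity. Section 4 shows that ellipticity is necessary, verifies the criterion, and concludes. Cohomology has rational coefficients throughout, and we use the classical topology.

\section{Hilbert schemes and perverse decompositions}
\subsection{The Hilbert--Chow morphism}
For a partition $\nu=(\nu_1,\dots,\nu_l)$ of $n$, of length $l=l(\nu)$, consider the finite map
\[
s_\nu:S^l\to S^{(n)},\qquad (x_1,\dots,x_l)\mapsto\nu_1x_1+\cdots+\nu_lx_l.
\]
It is invariant under the stabilizer $\FS_\nu\subset\FS_l$ of $\nu$.

\begin{thm}[{\cite[Theorem 4]{GS}, \cite[Theorem 4.1.1]{dCM1}}]\label{GS}
For a connected smooth quasi-projective surface $S$, there is an isomorphism of perverse sheaves on $S^{(n)}$
\[
\Phi:R\rho_*\BQ_{S^{[n]}}[2n]\xrightarrow{\ \sim\ }\bigoplus_\nu\left(s_{\nu*}\BQ_{S^l}[2l]\right)^{\FS_\nu}.
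\]
\end{thm}

Fix such a $\Phi$. By proper base change it gives, for each locally closed $Z\subset S^{(n)}$, an isomorphism
\begin{equation}\label{local}
H^d(\rho^{-1}Z)\cong\bigoplus_\nu H^{d-2(n-l)}(s_\nu^{-1}Z)^{\FS_\nu}.
\end{equation}
These isomorphisms commute with restriction to smaller $Z$. For $\gamma\in H^*(S^{[n]})$, we write $\gamma_\nu\in H^*(S^l)$ for its components in the case $Z=S^{(n)}$.

\subsection{Fibered surfaces}\label{surfaces}
Let $f:S\to C$ be a fibered surface, with Stein factorization $S\to C'\to C$. The maps $C'\to C$ and $C'^{(n)}\to C^{(n)}$ are finite, so their direct images are perverse $t$-exact. Passing to $C'$ therefore changes no perverse filtration, and a perverse decomposition over the new base is also one over the old base. If $f$ is of Hitchin type, then $f^{-1}(0)$ is connected and is a fiber of $S\to C'$.

From now on we may thus assume that \emph{$f$ has connected fibers}, provided that we use the Hitchin-type hypothesis only in the form
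\begin{equation}\label{H}
H^*(S)\xrightarrow{\ \sim\ }H^*(F_0)\quad\text{for some fiber }F_0.\tag{H}
\end{equation}

The decomposition theorem (\cite{BBD}; see \cite[Theorem 3.2.3]{dCM2} for this case) reads
\begin{equation}\label{dec}
Rf_*\BQ_S\cong\BQ_C\oplus\big(\iota_*L[-1]\oplus V[-2]\big)\oplus\BQ_C[-2].
\end{equation}
Here $\iota$ is the inclusion of the set of regular values, $L=\iota^*R^1f_*\BQ_S$, and $V$ is a sheaf supported on the critical values. The three terms are $\CP_k[-k-1]$ for $k=0,1,2$. In particular $P_0H^*(S)=f^*H^*(C)$.

\begin{lem}\label{fiber}
For every smooth fiber $F$ and every $d$, we have
\[
P_dH^d(S)=H^d(S),\qquad P_{d-1}H^d(S)=\ker\{H^d(S)\to H^d(F)\}.
\]
\end{lem}

\begin{proof}
The first equality is visible in (\ref{dec}). Restricting to $F$ means taking the stalk at a regular value. This kills $V$ and the higher cohomology of the sheaves $\BQ_C,\iota_*L,\BQ_C$, and these make up the groups $P_{d-1}H^d$. It is injective on the global sections of the three sheaves, which are the remaining summands $G_0H^0$, $G_1H^1$, $G_2H^2$.
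\end{proof}

Given a splitting, call a class $\alpha\in G_kH^d$ \emph{pure}, of \emph{vertical degree}
\[
v(\alpha)=2k-d.
\]
As $d$ is additive under cup product, the splitting is strongly multiplicative if and only if $v$ is a ring grading. For a pure class $\alpha$ on $S$ and a smooth fiber $F$, Lemma \ref{fiber} gives
\begin{equation}\label{vertical}
\alpha|_F\ne0\quad\Longrightarrow\quad v(\alpha)=\deg\alpha.
\end{equation}

\subsection{The induced decomposition}

\begin{prop}\label{induced}
A perverse decomposition for $f$ induces one for $\pi_n$, as follows. A class $\gamma$ lies in $G_kH^d(S^{[n]})$ if and only if each $\gamma_\nu$ is a sum of products $\alpha_1\boxtimes\cdots\boxtimes\alpha_l$ with $\alpha_i\in G_{k_i}H^{d_i}(S)$ and
\[
k=n-l+\sum k_i,\qquad d=2(n-l)+\sum d_i.
\]
In particular $v(\gamma)=\sum v(\alpha_i)$ for each of these products.
\end{prop}

\begin{proof}
Define $c_\nu:C^l\to C^{(n)}$ by the same formula as $s_\nu$. Theorem \ref{GS} and the K\"unneth formula give
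\[
R\pi_{n*}\BQ\cong\bigoplus_\nu\left(c_{\nu*}(Rf_*\BQ_S)^{\boxtimes l}\right)^{\FS_\nu}[2l-2n].
\]
Substitute $Rf_*\BQ_S\cong\bigoplus\CP_k[-k-1]$. Before taking invariants, we get the terms
\[
c_{\nu*}(\CP_{k_1}\boxtimes\cdots\boxtimes\CP_{k_l})[-k-n],\qquad k=n-l+\sum k_i.
\]
The sum of the terms with a given $k$ is stable under $\FS_\nu$. Exterior products, finite direct images and direct summands of perverse sheaves are perverse, so this is a perverse decomposition.
\end{proof}

\section{Torus actions and multiplicativity}
In this section $f:S\to C$ is elliptic and carries a fixed perverse decomposition. We suppose given a union $A$, possibly empty, of components of a fiber $F_0$, with two properties.
\begin{enumerate}
\item[(A1)] $H^*(S)\to H^*(A)\oplus H^*(F)$ is injective for every smooth fiber $F$.
\item[(A2)] Pure classes of nonzero vertical degree vanish on $A$.
\end{enumerate}
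We show that the induced decomposition of $H^*(S^{[n]})$ is strongly multiplicative.

\subsection{Loci which detect cohomology}
Choose distinct smooth fibers $F_1,\dots,F_n$ other than $F_0$. For $J\subset\{1,\dots,n\}$, let $Z_J\subset S^{(n)}$ be the compact set of cycles whose support consists of exactly one point of $F_j$ for each $j\in J$, together with any number of points of $A$.

\begin{lem}\label{detect}
The restriction $r:H^*(S^{[n]})\to\prod_JH^*(\rho^{-1}Z_J)$ is injective.
\end{lem}

\begin{proof}
Suppose $r(\gamma)=0$. By (\ref{local}), each $\gamma_\nu$ vanishes on every $s_\nu^{-1}Z_J$. The subset
\[
(A\sqcup F_1)\times\cdots\times(A\sqcup F_l)\subset S^l
\]
is a disjoint union of $2^l$ compact products, each contained in some $s_\nu^{-1}Z_J$. So $\gamma_\nu$ vanishes on it. Restriction to this subset is injective, by (A1) and the K\"unneth formula. Hence all $\gamma_\nu$ are zero.
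\end{proof}

\subsection{Translations}
Fix $J$. For $j\in J\cup\{0\}$, choose small disjoint open discs $D_j$ around the points $f(F_j)$. Put $U_j=f^{-1}(D_j)$ and $U=\bigsqcup U_j$. For $j\in J$, the family $U_j\to D_j$ is a smooth family of genus one curves with a section. It is therefore the family
\[
\BC/(\BZ+\BZ\tau_j(t)),\qquad t\in D_j,
\]
for a holomorphic map $\tau_j$ to the upper half plane. Letting $(a,a')$ translate by $a+a'\tau_j(t)$ defines a holomorphic action of $\BC^2/\BZ^2$ on $U_j$. The subgroup $T_j=\BR^2/\BZ^2$ acts simply transitively on each fiber. So there is a continuous equivariant map $\theta_j:U_j\to T_j$ sending the zero section to the identity.

Let $T=\prod_{j\in J}T_j$ act on $U$, with $T_j$ acting trivially outside $U_j$. Then $T$ acts on $U^l$ and $U^{(n)}$. Because the action comes from a holomorphic one, $T$ also acts continuously on $\rho^{-1}(U^{(n)})$, the Douady space of length $n$ subschemes of $U$. The maps $\rho$ and $s_\nu$ are equivariant.

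Next we average the maps $\theta_j$. Regard $T_j$ as $S^1\times S^1\subset\BC^2$, and associate to a cycle $x_1+\cdots+x_n\in U^{(n)}$ the vector
\[
\Big(\sum_{i:\,x_i\in U_j}\theta_j(x_i)\Big)_{j\in J}\in\BC^{2|J|}.
\]
Let $N\subset U^{(n)}$ be the invariant open set where all $2|J|$ coordinates are nonzero. Dividing each coordinate by its modulus gives a continuous equivariant map
\[
b:N\to T.
\]
We have $Z_J\subset N$: if $z\in Z_J$ meets $F_j$ at $y_j$, then $b(z)=(\theta_j(y_j))_{j\in J}$.

Let $M$ be a $T$-space with an equivariant map to $N$. Write $b$ also for the composite $M\to T$, and let $M'\subset M$ be its fiber over the identity. The action map
\[
T\times M'\to M
\]
is a homeomorphism, with inverse $x\mapsto(b(x),b(x)^{-1}x)$. In these coordinates, an equivariant map $g$ over $N$ becomes $\mathrm{id}_T\times g'$. We say that the classes in $H^v(T)\otimes H^*(M')\subset H^*(M)$ have \emph{$T$-degree} $v$. By the K\"unneth formula, \emph{the $T$-degree is a ring grading of $H^*(M)$}. This applies in particular to $M=\rho^{-1}Z_J$ and $M=s_\nu^{-1}Z_J$.

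\begin{lem}\label{descent}
For $Z=Z_J$, the isomorphism \textup{(\ref{local})} preserves the $T$-degree.
\end{lem}

\begin{proof}
Let $p:N=T\times N'\to N'$ be the projection. Over $N$ we have $\rho=\mathrm{id}_T\times\rho'$ and $s_\nu=\mathrm{id}_T\times s'_\nu$, and $\FS_\nu$ acts only on the second factor. By proper base change, $\Phi|_N$ is a morphism $p^*\CK\to p^*\CL$, where
\[
\CK=R\rho'_*\BQ[2n],\qquad\CL=\bigoplus_\nu(s'_{\nu*}\BQ[2l])^{\FS_\nu}.
\]
The projection formula gives $Rp_*p^*\CL\cong\bigoplus_iH^i(T)\otimes\CL[-i]$. So by adjunction
\[
\Ext^e(p^*\CK,p^*\CL)\cong\bigoplus_{i\ge0}H^i(T)\otimes\Ext^{e-i}(\CK,\CL),
\]
where the summand $i=0$ is embedded by $p^*$. The left side vanishes for $e<0$, since $p^*\CK$ and $p^*\CL$ are perverse sheaves on the open set $N\subset S^{(n)}$. Hence $\Ext^e(\CK,\CL)=0$ for $e<0$. For $e=0$ only the summand $i=0$ is then left, so $\Phi|_N=p^*\Phi'$ for some $\Phi':\CK\to\CL$.

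Over $Z_J=T\times Z'_J$, the isomorphism (\ref{local}) is therefore
\[
\mathrm{id}\otimes\Phi':H^*(T)\otimes\BH^*(Z'_J,\CK)\to H^*(T)\otimes\BH^*(Z'_J,\CL).\qedhere
\]
\end{proof}

\subsection{A criterion for strong multiplicativity}

\begin{thm}\label{criterion}
Under \textup{(A1)} and \textup{(A2)}, the induced perverse decomposition of $H^*(S^{[n]})$ is strongly multiplicative.
\end{thm}

\begin{proof}
We claim that a pure class on $S^{[n]}$ of vertical degree $v$ restricts to a class of $T$-degree $v$ on each $\rho^{-1}Z_J$. By Proposition \ref{induced} and Lemma \ref{descent}, it is enough to show that a product $\alpha=\alpha_1\boxtimes\cdots\boxtimes\alpha_l$ of pure classes has $T$-degree $\sum v(\alpha_i)$ on $s_\nu^{-1}Z_J$.

Divide $s_\nu^{-1}Z_J$ into open and closed pieces by recording which of the curves $A$, $F_j$ contains each coordinate. Fix a piece, and let $I$ index the coordinates lying in $A$. For $j\in J$, some coordinate lies in $F_j$ and all such coordinates are equal. So the piece is
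\[
\prod_{j\in J}F_j\times A^I,
\]
and $b$ is the projection to $\prod F_j\cong T$. Suppose $\alpha$ is nonzero on this piece. Its $T$-degree there is $\sum_{i\notin I}\deg\alpha_i$. For $i\in I$ we have $\alpha_i|_A\ne0$, so $v(\alpha_i)=0$ by (A2). For $i\notin I$ the class $\alpha_i$ is nonzero on a smooth fiber, so $v(\alpha_i)=\deg\alpha_i$ by (\ref{vertical}). This proves the claim.

Thus the ring homomorphism $r$ carries vertical degree to $T$-degree. Let $\gamma,\gamma'$ be pure, of vertical degrees $v,v'$. Then $r(\gamma\gamma')=r(\gamma)r(\gamma')$ has $T$-degree $v+v'$. So $r$ kills the component of $\gamma\gamma'$ in each vertical degree other than $v+v'$. By Lemma \ref{detect} those components are zero. Hence the vertical degree is a ring grading.
\end{proof}

\section{Applications to fibered surfaces}
\subsection{A necessary condition}
Restriction to a single ruled surface shows that ellipticity is necessary, over any base curve.

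\begin{thm}\label{necessary}
Let $f:S\to C$ be a fibered surface. If $\pi_n$ has multiplicative perverse filtration for some $n\ge2$, then $f$ is elliptic.
\end{thm}

\begin{proof}
Put $\mu=(2,1,\dots,1)$, and let $B\subset S^{[n]}$ be the divisor of nonreduced subschemes, which is irreducible \cite{F}. Define $\delta\ne0$ by $\delta_\mu=1$ and $\delta_\nu=0$ for $\nu\ne\mu$. By Proposition \ref{induced}, $\delta\in P_1H^2(S^{[n]})$. The image of $s_\mu$ contains no reduced cycle, so $\delta$ vanishes off $B$ by (\ref{local}). Hence $\delta$ is a nonzero multiple of $[B]$, and multiplicativity gives
\[
[B]^2\in P_2H^4(S^{[n]}).
\]

Choose a smooth fiber $F$ and distinct points $y_1,\dots,y_{n-2}\in S\setminus F$. Put
\[
Z=\{2x+y_1+\cdots+y_{n-2}\mid x\in F\},\qquad\Sigma=\rho^{-1}Z=\BP(TS|_F),
\]
where $\BP(TS)$ is the bundle of tangent lines. We claim that every $\gamma\in P_2H^4(S^{[n]})$ vanishes on $\Sigma$. The set $s_\nu^{-1}Z$ is empty unless $\nu=\mu$ or $\nu=(1,\dots,1)$. In the latter case it is a curve and has no $H^4$. So by (\ref{local}) we need only consider $\gamma_\mu$ on $s_\mu^{-1}Z$, which is a disjoint union of sets $F\times\{\text{point}\}$. By Proposition \ref{induced}, $\gamma_\mu$ is a sum of products $\alpha_1\boxtimes\cdots\boxtimes\alpha_{n-1}$ with $\sum d_i=2$ and $\sum k_i\le1$. If $d_1<2$, another factor has positive degree and vanishes on a point. If $d_1=2$, then $\alpha_1\in P_1H^2(S)$ vanishes on $F$ by Lemma \ref{fiber}. This proves the claim.

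Near $\Sigma$, the pair $(S^{[n]},B)$ is analytically isomorphic to the product of $(S^{[2]},\BP(TS))$ with $S^{n-2}$. The double cover $\mathrm{Bl}_\Delta(S^2)\to S^{[2]}$ pulls the divisor $\BP(TS)$ back to twice the exceptional divisor. Hence $\CO(B)|_\Sigma=\CO_\Sigma(-2)$, and
\[
0=\int_\Sigma[B]^2=4\int_\Sigma c_1(\CO_\Sigma(1))^2=-4\deg(TS|_F)=4\,(2g(F)-2).
\]
The last equality holds because $F$ has trivial normal bundle. So $g(F)=1$.
\end{proof}

\subsection{The Hitchin-type case}
Assume (\ref{H}). A class of positive degree pulled back from $C$ vanishes on $F_0$, and so it is zero. Thus
\begin{equation}\label{P0}
P_0H^d(S)=0\quad\text{for }d>0,\qquad H^d(S)=0\quad\text{for }d>2.
\end{equation}

\begin{prop}\label{curve}
If $f$ is elliptic and satisfies \textup{(\ref{H})}, then \textup{(A1)} and \textup{(A2)} hold for some $A\subset F_0$ and some perverse decomposition for $f$.
\end{prop}

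\begin{proof}
We first find a component $E_0$ of $F_0$ such that the union $A$ of the other components $E_1,\dots,E_q$ has $H^1(A)=0$. By Kodaira's classification \cite[V.7]{BHPV}, an elliptic fiber without $(-1)$-curves is either irreducible or a union of copies of $\BP^1$. In the second case they form a cycle, a tree, a tangent pair, or a triple through one point. In every case, deleting any one component leaves a curve, possibly empty, with $H^1=0$. The fiber $F_0$ arises from such a fiber by blowing up points, and we take for $E_0$ the strict transform of the deleted component. Each blow-up either adds a disjoint $\BP^1$ to $A$ or replaces a point of $A$ by a $\BP^1$. Both operations preserve the vanishing of $H^1(A)$.

A smooth fiber $F$ is homologous to $\sum_{i=0}^qm_iE_i$ with $m_0>0$, and (\ref{H}) gives $H^2(S)\cong\bigoplus_{i=0}^qH^2(E_i)$. Hence restriction is an isomorphism
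\[
H^2(S)\xrightarrow{\ \sim\ }H^2(A)\oplus H^2(F).
\]
In degrees $0$ and $1$, restriction to $F$ is injective by Lemma \ref{fiber} and (\ref{P0}). This proves (A1).

Choose $\sigma\in H^2(S)$ with $\sigma|_A=0$ and $\sigma|_F\ne0$, and view it as a morphism $\BQ_C[-2]\to Rf_*\BQ_S$. Since $\sigma|_F\ne0$, its projection to the last summand of (\ref{dec}) is a nonzero element of $\End(\BQ_C[-2])=\BQ$. So we may use $\sigma$ as the inclusion of that summand. This gives a perverse decomposition with $G_2H^2(S)=\BQ\sigma$. By (\ref{P0}),
\[
H^*(S)=G_0H^0\oplus G_1H^1\oplus G_1H^2\oplus\BQ\sigma,
\]
with vertical degrees $0,1,0,2$ respectively. The second and fourth summands vanish on $A$, which proves (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{surfaces}, we may assume that $f$ has connected fibers and satisfies (\ref{H}).

(5)$\Rightarrow$(2). Proposition \ref{curve} and Theorem \ref{criterion} give a strongly multiplicative perverse decomposition for $\pi_n$.

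(2)$\Rightarrow$(1). Use $P_k=\bigoplus_{i\le k}G_i$.

(1)$\Rightarrow$(5). Apply Theorem \ref{necessary}.

(3)$\Leftrightarrow$(5). By Lemma \ref{fiber}, condition (3) says that $K_S\cdot F=0$ for a smooth fiber $F$. By adjunction, $K_S\cdot F=2g(F)-2$.

(3)$\Leftrightarrow$(4). By (\ref{P0}), every splitting has $G_1H^2(S)=P_1H^2(S)$.
\end{proof}

\end{document}
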